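\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\bj}{\mathbf j}
\newcommand{\cX}{\mathcal X}
\newcommand{\Restart}{\mathsf{Restart}}
\newcommand{\Seeds}{\mathsf{Seeds}}
\newcommand{\Direct}{\mathsf{Direct}}
\newcommand{\High}{\mathsf{HighDegree}}
\newcommand{\Low}{\mathsf{LowDegree}}

\title{Local Approximation of Bipartite Densest Subgraph\\with Optimal Output Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small a dense region can be found by exploring a bipartite graph from one vertex? Suppose that the vertex lies in a cohesive subgraph with at most $k$ vertices per side and density $d(S,T)=e(S,T)/\sqrt{|S||T|}$. Kapralov, \L\k{a}cki, Lattanzi and Weissenberg obtain a constant-factor approximation on $O(k^{2+\epsilon})$ vertices with $O(k^{4+\epsilon})$ neighbor queries. They show that $o(k^2)$ vertices are impossible and ask whether $O(k^2)$ suffice. We answer this in the query model: a deterministic algorithm returns a constant-factor approximation on $O(k^2)$ vertices with $O(k^{4+\epsilon})$ queries. Its queries are chosen in polynomial time, but its last step is an exhaustive search. In polynomial time and with output size $O(k^2)$, we obtain a constant factor whenever $d(S,T)\ge k^{\Omega(1)}$, and a factor $O(\sqrt{\log k})$ always, improving on $O(\log k)$. We also show that the deterministic query complexity of constant-factor approximation is $\Theta(k^4)$, and we give low-degree evidence that the exhaustive search cannot be replaced by a polynomial-time step.
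\end{abstract}

\section{Introduction}

Link farms on the web and rings of fake reviewers both appear as dense bipartite subgraphs \citep{GKT,Hooi}. Often one suspicious vertex is known and the graph is too large to read, so the subgraph has to be found by exploring outward from that vertex.

Let $G=(L\mathbin{\dot\cup}R,E)$ be a simple bipartite graph. Following \citet{KV}, the density of nonempty sets $S\subseteq L$ and $T\subseteq R$ is
\[
d(S,T)=\frac{e(S,T)}{\sqrt{|S||T|}},
\]
where $e(S,T)$ counts the edges between them. In the local problem of \citet{Andersen}, the input is a vertex $v$ and an integer $k$. A \emph{neighbor query} returns one entry of an adjacency list, or $\bot$ if the list is too short. The vertex $v$ belongs to an unknown target $(S,T)$ with at most $k$ vertices per side. An algorithm has ratio $\alpha$ if it returns sets $X,Y$ with $d(X,Y)\ge d(S,T)/\alpha$. These sets need not meet the target. Logarithms are to base two.

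Andersen's ratio grows with the maximum degree of $G$. \citet[Theorem~1.2]{KLLW} removed this dependence, with ratio $O(1/\epsilon)$, output size $O_\epsilon(k^{2+\epsilon})$ and $O_\epsilon(k^{4+\epsilon})$ queries. With output size $O(k^2)$, their ratio is $O(\log k)$. They also proved that a constant ratio is incompatible with output size $o(k^2)$ when the number of queries depends only on $k$. Their main open question is whether a constant ratio and output size $O(k^2)$ can be had together.

\subsection{Our results}

We use the same class of targets.

\begin{definition}[Cohesive sets; {\citealp{KLLW}}]
A pair $(S,T)$ with $e(S,T)>0$ is \emph{cohesive} if, in the subgraph it induces, the degree of each vertex is at least half the average degree of its side.
\end{definition}

In the next two theorems, $(S,T)$ is any cohesive pair with $|S|,|T|\le k$, and $v$ is any of its vertices.

\begin{theorem}[Main result]\label{thm:main}
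For every $0<\epsilon\le1$, the deterministic Algorithm~\ref{alg:main} returns sets $X\subseteq L$, $Y\subseteq R$ with the following guarantees.
\begin{enumerate}[label=(\roman*),nosep]
\item \emph{Output size and locality:} $|X|+|Y|=O(k^2)$, with an absolute constant, and the algorithm makes $O_\epsilon(k^{4+\epsilon})$ neighbor queries.
\item \emph{Constant-factor approximation:} $d(X,Y)=\Omega(\epsilon^2)\,d(S,T)$.
\end{enumerate}
It runs in time polynomial in $k$, followed by a search of time $k^{O(k)}$ that makes no queries.
\end{theorem}

Thus the optimal output size is attained within the query bound of \citet{KLLW}. Their algorithm runs in polynomial time, and under that restriction we prove the following.

\begin{theorem}[Polynomial time]\label{thm:poly}
Write $d=d(S,T)$. For every $0<\epsilon\le1$ there are deterministic algorithms, running in time polynomial in $k$, with
\begin{enumerate}[label=(\roman*),nosep]
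\item output size $O(k^2)$, $O_\epsilon(k^{4+\epsilon})$ queries, and ratio $O_\epsilon\bigl(\min\{\log 2d,\ \log 2k/\log 2d\}\bigr)$;
\item output size $O(k^{2+\epsilon})$, $O(k^4)$ queries, time $\widetilde O(k^4)$, and ratio $O(1/\epsilon)$.
\end{enumerate}
\end{theorem}

The ratio in (i) is constant when $d\ge k^{\Omega(1)}$, and it is always $O_\epsilon(\sqrt{\log 2k})$. Part (ii) keeps the ratio and output size of \citet{KLLW} and removes the factor $k^\epsilon$ from their worst-case query and time bounds.

\begin{theorem}[Limitations, informal]\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item \emph{Unconditional:} A deterministic algorithm with constant ratio needs $\Omega(k^4)$ queries, whatever its output size.
\item \emph{Computational:} A polynomial-time algorithm with output size $O(k^2)$ and ratio $o(\log^{1/4}k)$ would solve a planted detection problem on $N$ nodes that polynomials of degree $2^{\Theta(\sqrt{\log N})}$ provably do not solve.
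\end{enumerate}
\end{theorem}

Part (ii) is evidence for hardness, and not a lower bound against all polynomial-time algorithms.

\subsection{Our technique}

\paragraph{Where the factor $k^\epsilon$ comes from.}
For this overview, let the target have minimum degree $d$. Start from a set of $n$ vertices, $f$ of them in the target, and repeatedly pass to the vertices with many neighbors in the current set. Unless a dense pair appears, the set grows only quadratically faster than its target part, up to a small loss in each step. A dense pair therefore appears by size $n(k/f)^{2+\epsilon}$. For $n=f=1$ this is the known bound. When the size reaches the limit $k^2$, the set already has about $k^{1-\epsilon}$ target vertices.

\paragraph{Restarting from many sets at once.}
At that point we look backward. A target vertex $w$ that does not fit under the limit has few neighbors in the current set, and a large share of them are in the target. These neighbors form a better starting set, which saves a factor of about $d$. This suffices when $d\ge k^{\Omega(1)}$. Since $w$ is unknown, we try all choices together, and we query only vertices that are reached from many of them.

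\paragraph{Going past the size limit.}
For small $d$ we let the explored set grow beyond $k^2$. A large dense pair is of no use, so its growth has to be controlled in another way. We cut a random walk in the target into blocks, each as long as the size limit permits for a search from the first vertex of the block. If the explored set grows much during a block, then by double counting most new vertices are reached from few old ones. Those few old vertices give a successful restart.

\paragraph{The total growth.}
With $\ell\approx\log k$, a block of $m$ steps multiplies the size by $(\ell/m)^{O(m)}$. It also spreads the walk so widely that only $O(m\log(\ell/m))$ further steps are possible. Hence there are $O(\log(\ell/m))$ blocks of length about $m$, and the total growth is a small power of $k$. In the end either a restart has succeeded, or the explored graph contains a dense part of the target itself. The exhaustive search finds that part.

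\subsection{Related Work}

Level sets of an iterated vector were first used for this problem by \citet{Andersen}. From \citet{KLLW} we take the degree guesses, the early return of a star, and the peeling procedure. As reported there, \citet{Liu} obtains output size $O(k^2)$ with Andersen's ratio. For maximum degree at most $d^2$ that ratio is $O(\log 2d)$, so the new term in Theorem~\ref{thm:poly}(i) is the second one.

Guessing a vertex of the solution and intersecting with its neighborhood is a basic step in the Densest $k$-Subgraph algorithm of \citet{BCCFV}. Our hard distribution superposes many degree scales, in the spirit of the example of \citet{BL}. Its analysis follows the conditional low-degree method of \citet{Bandeira} and \citet{DMW}.

\section{The local algorithm and its analysis}

\subsection{Volumes, threshold sets, and peeling}

\begin{lemma}[Degree guesses; {\citealp[Lemma~2.3]{KLLW}}]\label{lem:guess}
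For a cohesive pair with $|S|,|T|\le k$, there are powers of two $a,b\in[1,k]$ such that every vertex of $S$ has at least $a$ neighbors in $T$, every vertex of $T$ has at least $b$ neighbors in $S$, $\sqrt{ab}>d(S,T)/4$, $a|S|\le2bk$, and $b|T|\le2ak$.
\end{lemma}

We try all guesses $(a,b)$. Bounds on resources will hold for every guess and every input. Claims about the target $H=S\cup T$ assume the guess of Lemma~\ref{lem:guess} and $v\in H$.

Let $K=2^\ell$ be the least power of two that is at least $2k$. Put $\mu=\min\{a,b\}$ and $h=\max\{a,b\}$. Let $\delta(u)=a$ on $L$ and $\delta(u)=b$ on $R$. The \emph{volume} of $u$ is $\nu(u)=\delta(u)/\mu\in[1,h]$. We extend $\nu$ additively and write $\nu_H(U)=\nu(U\cap H)$. Sets whose volume we take lie on one side, and $N(U)$ is the set of neighbors of $U$. By Lemma~\ref{lem:guess}, $\nu(S),\nu(T)\le K$. Since $\nu(x)\delta(w)=h$ for $x,w$ on opposite sides,
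\begin{equation}\label{eq:convert}
\nu(N(w)\cap U)=h\,e(w,U)/\delta(w).
\end{equation}

The procedures have parameters $0\le\eta\le\lambda\le1/4$ and a size limit $M\ge K^2$. Set
\[
\Lambda=\sum_{j=0}^{\log h}2^{-\eta j}\le\min\{2/\eta,\,1+\log h\},\qquad
c=\frac{\lambda}{32\Lambda},\qquad \sigma=c\sqrt{ab},\qquad \rho=K^\eta .
\]
We use $1-2^{-x}\ge x/2$ for $x\in[0,1]$ here and below. A pair is \emph{dense} if $d(X,Y)>\sigma$, that is, if $e(X,Y)>c\mu\sqrt{\nu(X)\nu(Y)}$. A procedure \emph{succeeds}, and stops at once, when it finds a dense pair with at most $M+1$ vertices per side. All statements about its later steps assume that it has not yet succeeded.

To \emph{explore} a vertex is to read the first $\lfloor\sigma^2\rfloor+1\le ab$ entries of its list. If all of them exist, they form a dense star. Otherwise the whole list is known. So exploring a set $U$ costs at most $ab\,\nu(U)$ queries, and afterwards
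\begin{equation}\label{eq:nbr}
\nu(N(U))\le\sum_{x\in U}\nu(N(x))\le h^2|U|\le h^2\nu(U).
\end{equation}
For an explored set $U$ and an integer $j\ge0$, define the \emph{threshold set}
\[
\Phi_j(U)=\{w: e(w,U)>c\,2^{-j}\delta(w)\}.
\]

\begin{lemma}[Thresholds and peeling]\label{lem:prim}
Let $U$ be explored. Both of the following take near-linear time.
\begin{enumerate}[label=(\alph*),nosep]
\item If $4^j\nu(U)\le M$, we either succeed or have $\nu(\Phi_j(U))\le4^j\nu(U)$.
\item Given $W$ on the opposite side, we either find a dense pair inside $(U,W)$, or discard edges between $U$ and $W$ so that each $x\in U$ loses at most $\delta(x)/2$ of them and each $w\in W$ keeps at most $2c^2\delta(w)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:prim}. We apply (a) whenever we compute a threshold set, and we call (b) \emph{peeling}.

\subsection{Walks in the target}

The analysis follows a random walk $u_0,u_1,\dots$ in $H$. Suppose that $u_t$ lies in an explored set $U$, and that we have peeled a pair containing $(U\cap H,\Phi_0(U)\cap H)$. The walk moves along a uniformly random undiscarded edge inside $H$, so each edge at $x$ is used with probability at most $2/\delta(x)$. The \emph{type} of the step, relative to $U$, is the least $j$ with $u_{t+1}\in\Phi_j(U)$. It is at most $\log h$.

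If a step to $w$ has type $j$, then at most $2c\,2^{-j}\delta(w)$ usable edges join $U\cap H$ to $w$. For $j=0$ this follows from peeling, and for $j\ge1$ from $w\notin\Phi_{j-1}(U)$. Consequently, for any event $\mathcal E$ about the past that implies $u_t\in U$,
\begin{equation}\label{eq:step}
\Pr[\mathcal E,u_t=x]\le\beta\nu(x)\ \text{ for all }x
\quad\Longrightarrow\quad
\Pr[\mathcal E,u_{t+1}=w,\text{type }j]\le4c\,2^{-j}\beta\nu(w).
\end{equation}

Let $\bj$ be a sequence of $t\ge0$ types, and let $|\bj|$ be their sum. Define
\[
\pi(\bj)=(2\Lambda)^{-t}2^{-\eta|\bj|},\qquad z(\bj)=(4/\lambda)^t2^{(1-\eta)|\bj|}.
\]
Then $\sum_{\bj}\pi(\bj)\le2$, and $\pi(\bj)/z(\bj)=(4c)^t2^{-|\bj|}$ is the product of the factors in \eqref{eq:step}. Also $\sum_{\bj}(\lambda/4)^t2^{-\lambda|\bj|}\le2$. Hence, over any finite set of sequences and for any $\psi\ge0$,
\begin{equation}\label{eq:sum}
\sum_{\bj}\psi(\bj)\le2\max_{\bj}\ \psi(\bj)\,(4/\lambda)^t\,2^{\lambda|\bj|}.
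\end{equation}

\subsection{Restarts}

\begin{lemma}[Restart]\label{lem:restart}
Let $\cX$ be an indexed family of sets on one side, each of volume at most $n$. Let $f,Q>0$ and $Z=4K/f$, and assume $nZ^{2+3\eta}\le M$. There is a polynomial-time procedure $\Restart(\cX,n,f,Q)$ that explores volume at most
\[
2\,(|\cX|/Q)\,n\,Z^{2+4\lambda}.
\]
It succeeds if at least $Q$ members $X$ of $\cX$ have $\nu_H(X)\ge f$.
\end{lemma}

\begin{proof}
Call $\bj$ \emph{admissible} if $z(\bj)\le Z$. By \eqref{eq:sum} there are at most $2Z$ such sequences. Set $X_\emptyset=X$ for $X\in\cX$, and process the admissible sequences in order of length. Let $P_\bj$ consist of the vertices that lie in $X_\bj$ for at least $Qz(\bj)/Z$ members $X$, and explore $P_\bj$. For each $X$, put $U=X_\bj\cap P_\bj$, peel $(U,\Phi_0(U))$, and set $X_{\bj j}=\Phi_j(U)$ for every admissible extension $\bj j$.

For admissible $\bj$ we have $n4^{|\bj|}\le nZ^{2/(1-\eta)}\le M$. So Lemma~\ref{lem:prim}(a) gives $\nu(X_\bj)\le n4^{|\bj|}$. By double counting and \eqref{eq:sum}, the explored volume is at most
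\[
\sum_\bj\frac{|\cX|\,n\,4^{|\bj|}Z}{Q\,z(\bj)}
\le\frac{2|\cX|nZ}{Q}\max_\bj2^{(1+\eta+\lambda)|\bj|}
\le\frac{2|\cX|n}{Q}Z^{(2+\lambda)/(1-\eta)}
\le\frac{2|\cX|n}{Q}Z^{2+4\lambda}.
\]

Suppose that at least $Q$ members have $\nu_H(X)\ge f$ and that the procedure fails. Choose such an $X$ uniformly, and choose $u_0\in X\cap H$ proportionally to volume. When the walk has types $\bj$ so far, it takes its next step relative to $X_\bj\cap P_\bj$. It stops if $\bj$ is inadmissible or if its vertex is outside $P_\bj$. It always stops, since only finitely many sequences are admissible.

By \eqref{eq:step}, given $X$, the walk reaches $y$ with types $\bj$ with probability at most $\pi(\bj)\nu(y)/(fz(\bj))$. If $\bj$ is inadmissible, the sum over $y$ is at most $\pi(\bj)K/(fZ)=\pi(\bj)/4$. If $\bj$ is admissible and $y\notin P_\bj$, then $y\in X_\bj$ with probability at most $z(\bj)/Z$ over the choice of $X$. The sum over these $y$ is again at most $\pi(\bj)/4$. Thus the walk stops with probability at most $1/2$, a contradiction.
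\end{proof}

We often use the lemma with $M=K^2$ and $f\ge4$. Then $Z\le K$, so
\begin{equation}\label{eq:simple}
nZ^2\rho^3\le K^2\ \text{ suffices, and the explored volume is at most }2(|\cX|/Q)\,nZ^2K^{4\lambda}.
\end{equation}

After exploring $v$, we have $\nu(N(v))\le h^2$ by \eqref{eq:nbr} and $\nu_H(N(v))\ge h$ by \eqref{eq:convert}. Let $\Direct$ be the call $\Restart(\{N(v)\},h^2,h,1)$.

\begin{corollary}\label{cor:direct}
With $M=h^2(4K/h)^{2+3\eta}$, $\Direct$ succeeds using $O(\mu K^3)$ queries and $\widetilde O(\mu K^3)$ time.
\end{corollary}

\begin{proof}
The number of queries is $O(ab\cdot h^2(4K/h)^3)=O(\mu K^3)$. Processing $\bj$ takes time $\widetilde O(ab\,h^24^{|\bj|})$, and the sum of these terms obeys the same bound because $z(\bj)\le Z$.
\end{proof}

The next two propositions reach the limit $M=K^2$. Both assume $\rho\ge256$, and both are proved in Appendix~\ref{app:analysis}.

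\begin{proposition}[High degrees]\label{prop:high}
If $h\ge\rho^{44}$, a polynomial-time procedure $\High$ succeeds with $M=K^2$ using $K^{4+O(\lambda)}$ queries.
\end{proposition}

\begin{proposition}[Low degrees]\label{prop:low}
There is an absolute constant $\lambda_0\in(0,1/4]$ with the following property. If $\lambda\le\lambda_0$ and $h<\rho^{44}$, a procedure $\Low$ succeeds with $M=K^2$ using $O(K^{3.1})$ queries. It runs in polynomial time, except for a final search of time $k^{O(k)}$ that makes no queries.
\end{proposition}

\subsection{The algorithm and its guarantees}

\begin{algorithm}[h]
\caption{Local approximation with quadratic output}\label{alg:main}
\begin{algorithmic}[1]
\State Let $\lambda\le\lambda_0$ be a sufficiently small absolute multiple of $\epsilon$.
\For{all powers of two $a,b\in[1,k]$}
\If{$K^\lambda<256$} run $\Direct$ with $\eta=0$
\ElsIf{$h\ge K^{44\lambda}$} run $\High$ with $\eta=\lambda$
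\Else{} run $\Low$ with $\eta=\lambda$, postponing its final search until after the loop
\EndIf
\EndFor
\State \Return the pair from the successful run with the largest $\sigma$, or $\bot$ if there is none
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every run has $M\le16K^2$, so the output has $O(k^2)$ vertices. There are $O(\ell^2)$ guesses, each costing $O(K^{4+O(\lambda)})$ queries, which gives $O_\epsilon(k^{4+\epsilon})$ in total. In the first branch $\Lambda\le1+\ell\le1+8/\lambda$, and in the others $\Lambda\le2/\lambda$. Hence $c=\Omega(\epsilon^2)$. The run with the guess of Lemma~\ref{lem:guess} succeeds, and its threshold is $\sigma>c\,d(S,T)/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
In both parts we return the pair with the largest threshold $\sigma$.

(i) Choose $\lambda$ as above. For each guess, run $\Direct$ with $\eta=0$. Also run $\High$ with $\eta=\min\{\lambda,\log h/(44\ell)\}$, provided that $K^\eta\ge256$. The size and query bounds are as before. The correct guess has $d/4<h\le ab\le d^2$, so $1+\log h=\Theta(\log2d)$. The first run gives ratio $O_\epsilon(\log 2d)$. The second gives ratio $O(1/(\lambda\eta))=O_\epsilon(\log2k/\log2d)$. If the second run is omitted, then $\log h=O_\epsilon(1)$, and the first already gives a constant ratio.

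(ii) For each guess, run $\Direct$ with $\lambda=1/4$ and $\eta=\epsilon/4$. Then $M=O(k^{2+\epsilon})$ and $c=\Omega(\epsilon)$. Since $\sum_{a,b}\mu\le\sum_{a,b}\sqrt{ab}=O(k)$, Corollary~\ref{cor:direct} gives $O(k^4)$ queries and time $\widetilde O(k^4)$.
\end{proof}

\section{Limitations on improving the queries and the running time}

The output size in Theorem~\ref{thm:main} is optimal by \citet[Theorem~1.3(i)]{KLLW}. We now consider the other two resources.

\begin{itemize}[leftmargin=*]
\item \emph{Queries.} A tree of depth two and degree $\Theta(k^2)$ can have $\Theta(k^4)$ edges and no sufficiently dense pair. A deterministic algorithm that reads only a small fraction of it leaves room for a complete bipartite target. Together with Theorem~\ref{thm:poly}(ii), this shows that every sufficiently large constant ratio has deterministic query complexity $\Theta(k^4)$. The formal statement is Theorem~\ref{thm:queries}.

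\item \emph{Running time.} We superpose $m$ sparse random graphs with geometrically increasing degrees and plant the same set in all of them. The random graphs are dense for different ratios $|X|/|Y|$, so their densities do not add up. The planted densities do add up, and this produces a gap of order $\sqrt m$ that low-degree polynomials cannot detect. The formal statement is Theorem~\ref{thm:lowdeg}. Low-degree bounds are a standard form of evidence, although they do not imply hardness in general \citep{BHJK}.
\end{itemize}

\section{Conclusion}

A constant ratio and the optimal output size $O(k^2)$ can be achieved together, with a number of queries within a factor $k^\epsilon$ of the deterministic optimum. We do not know whether that factor can be removed while keeping output size $O(k^2)$, and we have not determined the randomized query complexity. In polynomial time with output size $O(k^2)$, a gap remains between our ratio $O(\sqrt{\log k})$ and the low-degree barrier at $\log^{1/4}k$.

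\begin{thebibliography}{99}\small
\bibitem[Andersen(2010)]{Andersen} R. Andersen. A local algorithm for finding dense subgraphs. \emph{ACM Transactions on Algorithms} 6(4), 2010.
\bibitem[Bandeira et~al.(2022)]{Bandeira} A. Bandeira, A. El Alaoui, S. Hopkins, T. Schramm, A. Wein, and I. Zadik. The Franz--Parisi criterion and computational trade-offs in high dimensional statistics. \emph{NeurIPS}, 2022.
\bibitem[Bhaskara et~al.(2010)]{BCCFV} A. Bhaskara, M. Charikar, E. Chlamt\'a\v{c}, U. Feige, and A. Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. \emph{STOC}, 2010.
\bibitem[Bilu and Linial(2006)]{BL} Y. Bilu and N. Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica} 26(5), 2006.
\bibitem[Buhai et~al.(2025)]{BHJK} R.-D. Buhai, J.-T. Hsieh, A. Jain, and P. Kothari. The quasi-polynomial low-degree conjecture is false. \emph{FOCS}, 2025.
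\bibitem[Dhawan et~al.(2025)]{DMW} A. Dhawan, C. Mao, and A. Wein. Detection of dense subhypergraphs by low-degree polynomials. \emph{Random Structures \& Algorithms} 66(1), 2025.
\bibitem[Gibson et~al.(2005)]{GKT} D. Gibson, R. Kumar, and A. Tomkins. Discovering large dense subgraphs in massive graphs. \emph{VLDB}, 2005.
\bibitem[Hooi et~al.(2016)]{Hooi} B. Hooi, H. A. Song, A. Beutel, N. Shah, K. Shin, and C. Faloutsos. FRAUDAR: bounding graph fraud in the face of camouflage. \emph{KDD}, 2016.
\bibitem[Kannan and Vinay(1999)]{KV} R. Kannan and V. Vinay. Analyzing the structure of large graphs. Manuscript, 1999.
\bibitem[Kapralov et~al.(2026)]{KLLW} M. Kapralov, J. \L\k{a}cki, S. Lattanzi, and G. Weissenberg. Constant-factor local approximation for bipartite densest subgraph. arXiv:2610.24114, 2026.
\bibitem[Liu(2026)]{Liu} R. Liu. \emph{Bipartite Density: From Mixing Time to Local Algorithms for Dense Subgraphs}. Thesis, University of Waterloo, 2026.
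\end{thebibliography}

\appendix

\section{Technical lemmas for the local algorithm}

\subsection{Thresholds and peeling}\label{app:prim}

\begin{proof}[Proof of Lemma~\ref{lem:prim}]
(a) If $\nu(\Phi_j(U))>4^j\nu(U)$, take a minimal $Y\subseteq\Phi_j(U)$ with $\nu(Y)>4^j\nu(U)$. Then $|Y|\le M+1$ and $e(U,Y)>c2^{-j}\mu\nu(Y)>c\mu\sqrt{\nu(U)\nu(Y)}$.

(b) Repeatedly delete either a vertex $x\in U$ with at most $\delta(x)/2$ remaining edges, discarding them, or a vertex $w\in W$ with at most $2c^2\delta(w)$ remaining edges, keeping them. If all vertices are deleted, the claimed bounds hold. Otherwise the two average degrees of the remaining pair have product greater than $c^2ab$, so that pair is dense.
\end{proof}

\subsection{Reaching the size limit}

From now on $M=K^2$ and $\rho\ge256$. The next lemma describes what we learn when the threshold sets reach the limit.

\begin{lemma}[Seeds]\label{lem:seeds}
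Let $0\le J\le\ell$ be an integer, let $0<\kappa\le1$, and let $\nu(U_\emptyset)\le4^{-J}K^2$. A procedure $\Seeds(U_\emptyset,J,\kappa)$ explores volume at most $8K^{2+2\lambda}/\kappa$, in time polynomial in $K/\kappa$. Unless it succeeds, it lists at most $2\rho K^\lambda/\kappa$ pairs $(U,\theta)$ with $U$ explored, $2^{-J}\le\theta\le1$, and $\nu(U)\le\theta^2K^2$.

If $\nu_H(U_\emptyset)\ge\kappa2^{-J}K$, then one listed pair is \emph{good}, meaning that the vertices $w\in H$ with
\begin{equation}\label{eq:good}
\kappa\theta h/\rho^2\le\nu_H(N(w)\cap U)\le\nu(N(w)\cap U)\le\theta h
\end{equation}
have total volume at least $\kappa K/\rho$.
\end{lemma}

\begin{proof}
Put $f=\kappa2^{-J}K$ and $Z=4K/f$. Call $\bj$ \emph{live} if $z(\bj)\le Z$ and $|\bj|\le J$. For each live $\bj$, explore $U_\bj$, peel $(U_\bj,\Phi_0(U_\bj))$, and set $U_{\bj j}=\Phi_j(U_\bj)$ for its live extensions. Then $\nu(U_\bj)\le\theta_\bj^2K^2$, where $\theta_\bj=2^{|\bj|-J}$. List $(U_\bj,\theta_\bj)$ if the length $t$ of $\bj$ satisfies $(4/\lambda)^t\le\rho/\kappa$. The bound on the number of pairs follows from \eqref{eq:sum}. So does the bound $2\cdot4^{-J}K^2Z\,2^{(1+2\lambda)J}\le8K^{2+2\lambda}/\kappa$ on the explored volume.

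Start the walk in $U_\emptyset\cap H$ proportionally to volume, and run it until its sequence is not live. As in Lemma~\ref{lem:restart}, it ends with $z>Z$ with probability at most $1/2$. So with probability at least $1/2$ its last step takes the sum of the types above $J$. Since $\sum\pi\le2$, there is a live $\bj$ from which this happens with probability at least $\pi(\bj)/4$.

Write $U=U_\bj$ and $\theta=\theta_\bj$. Let $W$ be the set of target vertices on the opposite side with $e(w,U)\le c\theta\delta(w)$. The last step ends in $W$, so by \eqref{eq:step},
\[
\frac{\pi(\bj)}4\le\frac{\pi(\bj)}{fz(\bj)}\cdot\frac2\mu\,e(U\cap H,W).
\]
Using $2^{\eta|\bj|}\le\rho$, we get
\[
e(U\cap H,W)\ge\frac{\mu fz(\bj)}8\ge(4/\lambda)^t\,\frac{\mu\kappa\theta K}{8\rho}.
\]
The left side is at most $c\theta\mu K$, so the pair $(U,\theta)$ is listed. By \eqref{eq:convert}, all $w\in W$ satisfy the upper bound in \eqref{eq:good}. Those violating the lower bound receive at most $\mu\kappa\theta K/\rho^2\le\mu\kappa\theta K/(16\rho)$ of these edges. Each other $w\in W$ receives at most $c\theta\mu\nu(w)$. Their volume is therefore at least $\kappa K/(16c\rho)\ge\kappa K/\rho$.
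\end{proof}

The call $\Seeds(N(v),\log(K/h),1)$ meets all the hypotheses. We refer to it as the \emph{initial call}.

\section{Completing the analysis of the local algorithm}\label{app:analysis}

\subsection{High degrees}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
\emph{Case 1: $h^2\ge K\rho^6$.} Explore $U=N(v)$ and let $W=\Phi_{\log(K/h)}(U)$, so that $\nu(W)\le K^2$. Let
\[
U^+=\{x\in U:\nu(N(x)\cap W)>K\rho^2\}.
\]
By \eqref{eq:convert}, $e(U^+,W)\ge\mu\nu(U^+)K\rho^2/h$. Hence either $(U^+,W)$ is dense and we succeed, or $\nu(U^+)\le h^2\rho^{-4}$. In the latter case, let $\nu_U$ be the volume of one vertex of $U$, and run
\[
\Restart(\{U^+\},\,h^2\rho^{-4},\,h/4,\,1),\qquad
\Restart\bigl((N(x)\cap W)_{x\in U\setminus U^+},\,K\rho^2,\,h/2,\,h/(4\nu_U)\bigr).
\]
The values of $nZ^2\rho^3$ are $256K^2/\rho$ and $64K^3\rho^5/h^2$, and both are at most $K^2$. In the second call $|\cX|/Q\le4h$. By \eqref{eq:simple}, the calls explore volumes $K^{2+O(\lambda)}$ and $K^{3+O(\lambda)}/h$. Multiplying by $ab=\mu h$ gives the query bound.

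At most $c(h/K)\mu K=c\mu h$ edges join $U\cap H$ to $H\setminus W$. So the vertices $x\in U\cap H$ with more than $\delta(x)/2$ such edges have volume at most $2ch\le h/2$. The other vertices of $U\cap H$ have volume at least $h/2$, and each satisfies $\nu_H(N(x)\cap W)\ge h/2$. If at least half of this volume is in $U^+$, the first call succeeds. Otherwise the second does.

\smallskip
\emph{Case 2: $h^2<K\rho^6$.} We first show how to use a pair $(U,\theta)$ listed by $\Seeds$ when
\begin{equation}\label{eq:ready}
\kappa^2\theta h\ge\rho^8.
\end{equation}
Put $n=\theta h$ and $f=\kappa\theta h/\rho^2\ge4$. Let $\cX$ consist of the sets $N(w)\cap U$ with volume in $[f,n]$, indexed by $w\in N(U)$. Let $\nu'$ be the volume of one such $w$. Run $\Restart(\cX,n,f,Q)$ with $Q=\kappa K/(\rho\nu')$. It succeeds if the pair is good, and the call is permitted because
\[
nZ^2\rho^3=\frac{16K^2\rho^7}{\kappa^2\theta h}\le K^2 .
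\]
By double counting, $|\cX|\nu'f\le\sum_{x\in U}\nu(x)\nu(N(x))\le\theta^2K^2h^2$. Thus $|\cX|/Q\le\theta hK\rho^3/\kappa^2$, and the call explores volume at most $32K^{3+4\lambda}\rho^7/\kappa^4$.

Now make the initial call, and treat every listed pair that satisfies \eqref{eq:ready} in this way. Any other listed pair has $\theta h<\rho^8$, so $\nu(N(U))\le\rho^{16}K^2$ by \eqref{eq:nbr}. Cut $N(U)$ into at most $2\rho^{16}$ pieces of volume at most $K^2$. If the pair is good, then $\nu_H(N(U))\ge K/\rho$, so some piece $U'$ has $\nu_H(U')\ge K\rho^{-18}$. Run $\Seeds(U',0,\rho^{-18})$ on every piece. All pairs listed by these calls have $\theta=1$, so they satisfy \eqref{eq:ready} because $h\ge\rho^{44}$. Treat them as above.

A good pair is treated in one of the two rounds, so the procedure succeeds. There are $K^{O(\lambda)}$ calls, each exploring volume $K^{3+O(\lambda)}$, and $ab\le h^2\le K^{1+6\lambda}$.
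\end{proof}

\subsection{Low degrees}

This section proves Proposition~\ref{prop:low}. Define
\[
t_*=\lceil\eta\ell\rceil+2,\qquad r_*=\lfloor\ell/100\rfloor,\qquad F(m)=(9\ell/m)^m\quad(1\le m\le\ell).
\]
The function $F$ is increasing, with $F(1)=9\ell$. Since $\eta\ell\ge8$, we have $t_*+1\le2\eta\ell$ and $\rho\le F(t_*+1)\le K^{O(\eta\log(1/\eta))}$. We take $\lambda_0$ so small that $h$, $K^\lambda$ and $F(t_*+1)$ are at most $K^{1/1000}$. One more smallness condition appears at the end. The number of sequences of length $m$ with $|\bj|\le\ell$ is at most $\binom{\ell+m}m\le F(m)$.

\paragraph{The procedure.}
Make the initial call. For each listed pair $(U,\theta)$, carry out the construction below with $V_0=N(U)$. We have $\nu(V_0)\le h^2K^2$, and $\nu_H(V_0)\ge K/\rho$ for the good pair.

We build sets $V_{t,0}\subseteq\dots\subseteq V_{t,r_*}=V_t$ for $0\le t\le t_*$, starting with $V_{0,r}=V_0$. Each $V_t$ is explored once it is built. It lies on one side, whose vertices have volume $\nu_t$. For $y\in V_s$ and a sequence $\bj$ of length $t-s-1$, define
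\[
C_s(y,\emptyset)=\{y\},\qquad C_s(y,\bj j)=\Phi_j\bigl(C_s(y,\bj)\cap V_{t-1}\bigr).
\]
We compute $C_s(y,\bj)$ only when $\nu_s4^{|\bj|}\le K^2$, and its volume is then at most $\nu_s4^{|\bj|}$.

To build $V_t$, consider all \emph{tuples} $\tau=(s,t,r,m,\bj)$ such that
\begin{itemize}[nosep]
\item $0\le s<t$ and $0\le r\le r_*$;
\item $t-s+1\le m\le t_*+1$, with $m=t_*+1$ if $s=0$;
\item $\bj$ has length $t-s$, and $\nu_s4^{|\bj|}\le K^2$.
\end{itemize}
For such a tuple, write $\phi=F(m)$ and $g=2^{|\bj|}$. For $w\in N(V_{t-1})$, let
\[
B_w=\{y\in V_{s,r}:w\in C_s(y,\bj)\}.
\]
Call $w$ \emph{heavy} if $\nu(B_w)\ge\nu_sg^2\phi^{-60}$, and \emph{light} if $B_w\ne\emptyset$ and $w$ is not heavy. Put the heavy vertices into $V_{t,r'}$ for all $r'$ with $r+64\log\phi\le r'\le r_*$. If there are light vertices, call $\Restart$ with $Q=K\phi^{-10}/\nu_t$ on a family $(X_w)$ indexed by them, as follows.
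\begin{itemize}
\item If $s=0$, use $X_w=B_w$, $n=\nu_0g^2\phi^{-60}$ and $f=\nu_0g\phi^{-7}$. A light vertex exists only if $g>\phi^{30}$, so $f\ge4$. Also $nZ^2\rho^3\le16K^2\phi^{-43}\le K^2$.
\item If $s\ge1$, let $\vartheta=\phi^{-9}\nu_sg/K$, and let $i\ge0$ be the least integer with $c2^{-i}\le\vartheta$. Use $X_w=\Phi_i(B_w)$, $n=K^2\phi^{-42}$ and $f=K\phi^{-10}$. Since $2^i\le\max\{1,1/\vartheta\}$, we have $4^i\nu(B_w)\le n$, and so $\nu(X_w)\le n$. Also $Z\le\phi^{11}\le K$ and $nZ^3\le K^2$.
\end{itemize}
When all constructions are finished, test every pair $(X,Y)$ with $X$ explored, $Y\subseteq N(X)$ and $|X|,|Y|\le k$. This is the final search. It takes time $k^{O(k)}$, and all earlier steps take polynomial time.

\paragraph{Query complexity.}
We claim that $\nu(V_{t,r})\le2^r\nu(V_0)$. For a fixed tuple,
\[
\sum_w\nu(w)\nu(B_w)=\sum_{y\in V_{s,r}}\nu(y)\,\nu(C_s(y,\bj))\le\nu(V_{s,r})\,\nu_sg^2 .
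\]
So its heavy vertices have volume at most $\phi^{60}\nu(V_{s,r})$. By induction, this is at most $\phi^{-4}2^{r'}\nu(V_0)$ if they are put into $V_{t,r'}$. There are at most $\ell^3$ triples $(s,r,m)$, each with at most $\phi$ sequences, and $\phi\ge9\ell$. The claim follows, and hence $\nu(V_t)\le h^2K^{2.01}$.

By \eqref{eq:nbr}, each restart has $|\cX|/Q\le h^2\nu(V_{t-1})\phi^{10}/K$. It also has $Z\le K$ and $nZ^2\le K^2$. So it explores volume at most $2h^4\phi^{10}K^{3.01+4\lambda}$. There are at most $\ell^4F(t_*+1)\le K^{0.005}$ tuples and at most $2\rho K^\lambda$ choices of $V_0$. As $ab\le h^2$, the total is $O(K^{3.1})$ queries.

\paragraph{The walk.}
Suppose that the procedure fails, and consider the construction for the good pair. Peel the explored part of $S$ against $T$ and, separately, the explored part of $T$ against $S$. Neither peeling finds a dense pair, since the final search would have found it. We use the first for all steps from $S$ and the second for all steps from $T$.

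Choose $u_0\in V_0\cap H$ proportionally to volume, and continue the walk while $u_t\in V_t$ and $t<t_*$. An event that mentions $u_t$ includes the requirement that $u_t$ exists. Every vertex $w$ can be entered along at most $2c^2\delta(w)$ edges. Therefore
\begin{equation}\label{eq:decay}
\text{a bound }\Pr[\mathcal E,u_t=x]\le\beta\nu(x)\text{ for all $x$ holds at time $t+1$ with $\beta/2$,}
\end{equation}
for every event $\mathcal E$ determined by time $t$. In particular,
\begin{equation}\label{eq:dies}
\Pr[u_t=x]\le2^{-t}\rho\,\nu(x)/K,\qquad\Pr[u_{t_*}\text{ exists}]\le1/4 .
\end{equation}
We shall contradict the second bound.

For $s<t$, let $\bj(s,t)$ be the sequence of types of the steps from time $s$ to time $t$. Here the step from time $t'$ is typed relative to $C_s(u_s,\bj(s,t'))\cap V_{t'}$, with $\bj(s,s)=\emptyset$. Thus $u_t\in C_s(u_s,\bj(s,t))$, and by \eqref{eq:step},
\begin{equation}\label{eq:cone}
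\Pr[u_t=w,\ \bj(s,t)=\bj\mid u_0,\dots,u_s]\le\frac{\nu(w)}{\nu_s2^{|\bj|}} .
\end{equation}
Call the interval $[s,t]$ \emph{wide} if $\nu_s4^{|\bj(s,t)|}>K^2$. An interval of length one is never wide, because $h^3\le K^2$.

Let $\Gamma=K/\sqrt{\nu_s}$ and $\zeta=(t-s)/\ell$. Summing over sequences of length $t-s$,
\[
\sum_{2^{|\bj|}>\Gamma}2^{-|\bj|}\le\Gamma^{\zeta-1}\sum_\bj2^{-\zeta|\bj|}\le\Gamma^{-1}2^{t-s}(2/\zeta)^{t-s}\le\frac{F(t-s)}\Gamma .
\]
Together with \eqref{eq:cone}, this gives
\begin{equation}\label{eq:wide}
\Pr[u_t=w,\ [s,t]\text{ wide}\mid u_0,\dots,u_s]\le F(t-s)\,\nu(w)/K .
\end{equation}
Let $\mathcal D_s(m)$ be the event that $m=t_*+1$ or that $[0,s]$ contains a wide interval of length at most $m$. There are at most $\ell^2\le F(m)^2$ intervals. So \eqref{eq:decay}, \eqref{eq:dies} and \eqref{eq:wide} give
\begin{equation}\label{eq:spread}
\Pr[\mathcal D_s(m),\ u_s=x]\le F(m)^3\,\nu(x)/K .
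\end{equation}

\paragraph{Light vertices are rarely visited.}
For a tuple $\tau$, let $\mathcal A_\tau$ be the event that $u_s\in V_{s,r}$, $\bj(s,t)=\bj$, and $u_t$ is light. If $s\ge1$, we also require that $[s-1,t]$ is wide and that $\mathcal D_{s-1}(m)$ holds. On this event, $u_s\in B_{u_t}$.

\begin{lemma}\label{lem:light}
Every tuple satisfies $\Pr[\mathcal A_\tau]\le\phi^{-5}$.
\end{lemma}

\begin{proof}
Suppose not. We show that the light $w\in H$ with $\nu_H(X_w)\ge f$ have volume at least $K\phi^{-10}$. Then the restart for $\tau$ succeeds, which is a contradiction. All sums below are over target vertices, with $w$ light.

Let $s=0$, so that $\phi\ge\rho$. By \eqref{eq:dies} and \eqref{eq:cone},
\[
\Pr[\mathcal A_\tau,u_t=w]\le\frac{\phi\,\nu(w)}K\min\Bigl\{1,\frac{\nu_H(B_w)}{\nu_0g}\Bigr\}.
\]
The vertices with $\nu_H(B_w)<f$ contribute at most $\phi^{-6}\le\phi^{-5}/2$. So the others have volume at least $K\phi^{-6}/2$.

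Let $s\ge1$, and write $p(x,w)=\Pr[\mathcal A_\tau,u_{s-1}=x,u_t=w]$. Combining \eqref{eq:spread} first with \eqref{eq:wide} and then with \eqref{eq:cone}, we obtain two bounds:
\[
p(x,w)\le\frac{\phi^4\nu(x)\nu(w)}{K^2},\qquad
p(x,w)\le\frac{\phi^3\nu(x)}K\cdot\frac{2e(x,B_w)}{\delta(x)}\cdot\frac{\nu(w)}{\nu_sg}.
\]
If $x\notin X_w$, then $e(x,B_w)\le\vartheta\delta(x)$. By the second bound, such pairs contribute at most $2\phi^3\vartheta K/(\nu_sg)=2\phi^{-6}\le\phi^{-5}/2$. By the first bound, it follows that
\[
\sum_w\nu(w)\,\nu_H(X_w)\ge K^2\phi^{-9}/2 .
\]
The terms with $\nu_H(X_w)<f$ add up to at most $K^2\phi^{-10}\le K^2\phi^{-9}/4$. Since $\nu_H(X_w)\le K$, the other vertices $w$ have volume at least $K\phi^{-9}/4\ge K\phi^{-10}$.
\end{proof}

There are at most $\ell^4$ choices of $(s,t,r,m)$, each with at most $\phi$ sequences. So some $\mathcal A_\tau$ occurs with probability at most $\ell^4(9\ell)^{-4}$.

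Call the walk \emph{late} if it makes at least $3\log F(m)$ further steps after the end of some wide interval of length $m$. By \eqref{eq:wide} and \eqref{eq:decay}, a given interval causes this with probability at most $F(m)^{-2}$. So the walk is late with probability at most $\ell^2(9\ell)^{-2}$. Hence, with probability more than $1/2$, the walk is not late and no $\mathcal A_\tau$ occurs. Fix such an outcome.

\paragraph{The walk stays in the explored sets.}
We show that $u_t\in V_t$ whenever $u_t$ exists. This is clear for $t=0$. For $t\ge1$, define times $0=t_0<t_1<\dots<t_q=t$ backward: $t_{i-1}$ is the least $s$ for which $[s,t_i]$ is not wide. For $i\ge2$ the interval $[t_{i-1}-1,t_i]$ is wide, and we let $m_i\ge2$ be its length. Put $m_{-1}=m_0=m_1=t_*+1$, and define
\[
\bar m_i=\max\{m_i,m_{i-2}\},\qquad r_0=0,\qquad r_i=r_{i-1}+\lceil64\log F(\bar m_i)\rceil .
\]

We first prove $r_q\le r_*$. Let $p\le4\eta\ell$ be a power of two, and consider the indices $i\ge2$ with $p/2<m_i\le p$. The walk is not late, so fewer than $3\log F(p)=3p\log(9\ell/p)$ steps follow the first of these intervals. Each later one has $t_i-t_{i-1}=m_i-1\ge p/2$. There are thus at most $7\log(9\ell/p)$ such indices. Summing over $p$,
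\[
r_q\le130\sum_{i=-1}^q\log F(m_i)
\le390\log F(t_*+1)+910\sum_pp\log^2(9\ell/p)
=O\bigl(\eta\log^2(1/\eta)\bigr)\,\ell .
\]
For a sufficiently small absolute constant $\lambda_0$, this is at most $\ell/100$.

We now prove $u_{t_i}\in V_{t_i,r_i}$ by induction on $i$, the case $i=0$ being clear. Consider the tuple
\[
\tau=(t_{i-1},\,t_i,\,r_{i-1},\,\bar m_i,\,\bj(t_{i-1},t_i)).
\]
Suppose that $i\ge2$. Then $[t_{i-1}-1,t_i]$ is wide, and $\mathcal D_{t_{i-1}-1}(\bar m_i)$ holds. Indeed, for $i\le3$ we have $\bar m_i=t_*+1$, and for $i\ge4$ a wide interval of length $m_{i-2}$ ends at $t_{i-2}\le t_{i-1}-1$. So, for every $i\ge1$, all conditions of $\mathcal A_\tau$ hold except possibly that $u_{t_i}$ is light. Since $\mathcal A_\tau$ does not occur and $u_{t_{i-1}}\in B_{u_{t_i}}$, the vertex $u_{t_i}$ is heavy. It therefore lies in $V_{t_i,r_i}$.

Thus $u_{t_*}$ exists with probability more than $1/2$. This contradicts \eqref{eq:dies} and proves Proposition~\ref{prop:low}.\qed

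\section{Lower bounds}

\subsection{The query lower bound}

Like \citet[Theorem~D.2]{KLLW}, we hide the target in unread positions of the adjacency lists.

\begin{theorem}\label{thm:queries}
For $\alpha\ge1$ and $k\ge64\alpha^2$, every deterministic algorithm with ratio $\alpha$ makes $\Omega(k^4/\alpha^4)$ queries on some input.
\end{theorem}

\begin{proof}
Let $D=\lfloor k^2/(16\alpha^2)\rfloor\ge4k$. In $G_0$, the root $v\in L$ has $D$ children, each with $D-1$ leaves, and there are $4D^4$ further isolated vertices in $L$. As $G_0$ is a forest of maximum degree $D$, all sets $X,Y$ satisfy
\[
e(X,Y)\le\min\bigl\{|X|+|Y|,\ D\min(|X|,|Y|)\bigr\}\le2\sqrt{D|X||Y|}.
\]
So every pair has density below $k/\alpha$.

Suppose that the algorithm makes at most $(D-k)^2$ queries on $G_0$. Let $(X,Y)$ be its output, taking $X=\emptyset$ if it returns $\bot$. A leaf edge is \emph{untouched} if neither its position in the parent's list nor its leaf was queried. Each query touches at most one leaf edge. Hence there are $k$ children with at least $k-1$ untouched leaf edges each.

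Choose $k-1$ of the isolated vertices that were not queried. If $|X|<2D^4$, choose them outside $X$. At each of the $k$ children, redirect $k-1$ untouched edges to the chosen vertices. The new graph has $D^2$ edges and contains a complete bipartite target of density $k$ through $v$. The algorithm receives the same answers, so it gives the same output. If $|X|<2D^4$, the output contains no new edge. Otherwise its density is below $1$. In both cases the algorithm fails.
\end{proof}

\subsection{The low-degree limitation}

Let $m\to\infty$, and set
\[
n_0=2^{30m^2},\qquad N=2^{11m}n_0^2,\qquad D_i=4^{m+i},\qquad d_i=\frac{2^{m+i}}{100\sqrt m}\quad(1\le i\le m).
\]
Under $\mathbb Q$, we observe independent random graphs $J_i\sim\mathcal G(N,D_i/N)$ on a common set of $N$ nodes. Under $\mathbb P$, we also choose a set $\Sigma$ containing each node independently with probability $n_0/N$. Each pair inside $\Sigma$ is then \emph{planted}, that is, added to $J_i$, with probability $d_i/n_0$, independently over pairs and $i$. Following \citet{Bandeira}, a polynomial in the edge indicators \emph{strongly separates} $\mathbb P$ and $\mathbb Q$ if both of its standard deviations are $o(1)$ times the difference of its means.

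\begin{theorem}\label{thm:lowdeg}\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item A deterministic polynomial-time algorithm with output size $O(k^2)$ and ratio $o(\log^{1/4}k)$ yields a polynomial-time test that distinguishes $\mathbb P$ from $\mathbb Q$ with probability $1-o(1)$.
\item No polynomial of degree at most $2^m$ strongly separates $\mathbb P$ and $\mathbb Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use one counting bound three times. Give each node weight $y$ and each possible edge of $J_i$ weight $x_i$, and let $x=\sum_ix_i$. Weight a configuration of $p$ nodes and $q$ labelled edges among them by the product of these weights. The total weight of all such configurations is at most
\begin{equation}\label{eq:count}
\frac{(Ny)^p}{p!}\cdot\frac{(p^2x)^q}{q!}\le\mathrm e^{2p}(Ny)^p\,x^q\,p^{q-p}.
\end{equation}

(a) Let $k=2^{m+1}n_0$, so that $\log k=\Theta(m^2)$. Choose disjoint sets $I_i\subseteq\mathbb Z_{2^m}$ with $|I_i|=2^{m-i}$. Each side of $G$ is a copy of $[N]\times\mathbb Z_{2^m}$. Join $(u,\xi)\in L$ to $(w,\xi')\in R$ if $uw\in J_i$ and $\xi'-\xi\in I_i$ for some $i$.

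Under $\mathbb P$, with high probability $|\Sigma|\le2n_0$ and each $J_i$ has at least $d_in_0/3$ planted edges. The two copies of $\Sigma\times\mathbb Z_{2^m}$ then have at most $k$ vertices each, and density at least $\sum_i2^{m-i}d_i/3=4^m\sqrt m/300$. Every pair with an edge contains a cohesive pair of no smaller density \citep[Lemma~A.1]{KLLW}.

Under $\mathbb Q$, with high probability each $J_i$ has maximum degree at most $2D_i$. Put $\bar D=\sum_iD_i\le2\cdot16^m$. By \eqref{eq:count}, the probability that some $p$ nodes span $2p$ labelled edges is at most $(\mathrm e^2\bar D^2p/N)^p$. For $p=O(k^2)$ the base is $O(2^{-m})$. So, with high probability, the labelled edges within any set of $O(k^2)$ nodes can be oriented with out-degrees at most $4$. For $|X|\le|Y|=O(k^2)$, the number of edges between $X$ and $Y$ that come from $J_i$ is then at most
\[
2^{m-i}\min\bigl\{4(|X|+|Y|),\ 2D_i|X|\bigr\}\le8\cdot4^m\min\bigl\{2^{-m-i}|Y|,\ 2^{m+i}|X|\bigr\}.
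\]
Summing the two geometric series gives $d(X,Y)\le32\cdot4^m$, and the case $|Y|\le|X|$ is symmetric. The test runs the algorithm from every vertex and checks whether some output has density above $32\cdot4^m$. Since the ratio is $o(\sqrt m)$, the test is correct with high probability.

(b) Let $\mathcal E$ be the event that no $p\le2^{m+1}$ nodes span more than $(1+\frac1{13m})p$ planted edges. Put $\bar d=\sum_id_i\le4^m/\mathrm e^2$. For a given $p$, let $q$ be the least integer exceeding this bound, so that $q-p\ge1$ and $p<13m(q-p)$. By \eqref{eq:count}, the condition fails for $p$ with probability at most
\[
\mathrm e^{2p}\,\bar d^{\,q}(p/n_0)^{q-p}\le\bigl((\mathrm e^2\bar d)^{13m}\,\bar d\,p/n_0\bigr)^{q-p}\le2^{-3m^2}.
\]
Thus $\mathbb P(\mathcal E)=1-o(1)$.

For a set $A$ of labelled edges, let $\chi_A$ be the product of their indicators, each centered and normalized under $\mathbb Q$. These functions are orthonormal under $\mathbb Q$. Condition on the planted edges. Then $\chi_A$ has mean zero unless all of $A$ is planted, in which case its mean lies between $0$ and $\prod_{e\in A}(N/D_{i(e)})^{1/2}$, where $i(e)$ is the label of $e$.

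Let $A$ have $1\le q\le2^m$ edges and touch $p\le2q$ nodes. Then $\mathbb E_{\mathbb P}[\chi_A1_{\mathcal E}]=0$ unless $q\le(1+\frac1{13m})p$. In every case, its square is at most the weight of $A$ with $y=(n_0/N)^2$ and $x_i=d_i^2N/(n_0^2D_i)$. Here $Ny=2^{-11m}$ and $x=10^{-4}2^{11m}$. By \eqref{eq:count}, the sum of these squares for fixed $p$ and $q$ is at most
\[
\mathrm e^{2p}\,10^{-4q}\,(2^{11m}p)^{q-p}\le(2\mathrm e^2)^p10^{-4q}\le40^{-q}.
\]
Hence $\sum_{1\le|A|\le2^m}\mathbb E_{\mathbb P}[\chi_A1_{\mathcal E}]^2=O(1)$.

Suppose that a polynomial $\psi$ of degree at most $2^m$ strongly separates the two distributions. Normalize it so that $\mathbb E_{\mathbb Q}\psi=0$ and $\mathbb E_{\mathbb P}\psi=1$. Both variances are then $o(1)$. By Cauchy--Schwarz in the basis $(\chi_A)$, we get $\mathbb E_{\mathbb P}[\psi1_{\mathcal E}]=O(\sqrt{\operatorname{Var}_{\mathbb Q}\psi})=o(1)$. But $\mathbb E_{\mathbb P}[\psi1_{\mathcal E}]\ge\mathbb P(\mathcal E)-\sqrt{\operatorname{Var}_{\mathbb P}\psi}=1-o(1)$, a contradiction.
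\end{proof}

\end{document}
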